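\documentclass[3p,times]{elsarticle}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\Q{\mathcal{Q}}
\def\T{\mathcal{T}}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\dist{\mathit{Dist}}
\def\dirac#1{\delta_{#1}}
\def\val{\mathit{val}}
\def\pos{\mathit{pos}}
\def\goal{\mathit{goal}}
\def\PP{\mathsf{P}}
\def\X{\mathsf{X}}
\def\U{\mathbin{\mathsf{U}}}
\def\pctl{\equiv_{\mathrm{PCTL}}}
\def\reach{\equiv_{\mathrm{reach}}}
\DeclareMathOperator*{\opt}{opt}
\renewcommand{\Pr}{\mathrm{Pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newenvironment{proof}{{\sc Proof. }}{\qed\medskip}

\begin{document}
\begin{frontmatter}

\title{Undecidability of Distribution-based Reachability\\ and of PCTL Equivalence in Probabilistic Automata}
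\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Distribution-based bisimulations treat a Segala automaton, or a Markov decision process, as a transformer of distributions, with the aim of obtaining smaller quotients for model checking. We answer two questions that underlie this approach. First, it is undecidable whether a scheduler can bring more than half of the probability mass into a given set of states at some moment. This holds for automata with one action and six states, and also for Markov chains in which a single state has been given a second transition. The problem was known to be at least as hard as the Positivity problem for linear recurrences. Second, it is undecidable whether two states of an automaton with eleven states satisfy the same PCTL formulas, and so is every relation between PCTL equivalence and agreement on bounded reachability. The smallest PCTL-equivalent automaton can be neither computed nor approximated in size. As consequences, approximate bisimilarity and a priori trace equivalence are undecidable over one action, and the threshold problem for the termination probability of one-counter Markov decision processes is undecidable.
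\end{abstract}

\end{frontmatter}

\section{Introduction}

Probabilistic automata come in two classical forms. In Rabin's model~\cite{Rabin63}, a choice is an input letter, and it is applied to all states at once. In Segala's model~\cite{Segala95}, as in Markov decision processes (MDPs), a scheduler sees the current state and chooses separately in each state. This difference usually separates undecidable problems from decidable ones. Emptiness is undecidable for Rabin's automata~\cite{Paz71}, whereas Segala's automata are routinely model checked against the logic PCTL~\cite{HJ94,BA95}.

Distribution-based semantics brings the two models together by letting an automaton move from one distribution to the next. Building on~\cite{DHR08}, Feng, Song and Zhang~\cite{FSZ15} defined a bisimilarity and a metric for this semantics. Hermanns, Kr\v{c}\'al and K\v{r}et\'insk\'y~\cite{HKK14} defined a related bisimilarity and gave an algorithm for it. These relations are coarser than state-based bisimilarity, so they promise smaller quotients, and~\cite{FSZ15} ends by asking how they can speed up model checking. Two basic questions lie behind this programme.

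The first is whether the properties that these relations preserve can be checked at all. The simplest such property says that the automaton can reach a distribution with more than half of its mass on the accepting states. We call it \emph{distribution-based reachability}. For Markov chains it is as hard as the Positivity problem for linear recurrences~\cite{AAOW15}, whose decidability is a long-standing open problem. Work on MDPs has therefore turned to qualitative thresholds~\cite{DMS19}, to variants without a fixed initial distribution~\cite{AGV18}, and to the search for certificates~\cite{ACMZ24}. The undecidability proofs for Rabin's automata do not apply, because nothing forces the scheduler to make the same choice in different states.

The second question is how far the coarsening can go. Its natural limit is logical equivalence, which identifies two states if no formula separates them. For Markov chains, PCTL equivalence is bisimilarity~\cite{ASBBS95} and can be computed in polynomial time. For Segala's automata, probabilistic bisimilarity preserves PCTL~\cite{SL95} but is strictly finer than PCTL equivalence. Song, Zhang, Godskesen and Nielson~\cite{SZGN13} characterised the latter as the limit of a decreasing sequence of relations. The sequence stabilises on every finite automaton, but this does not tell an algorithm when to stop.

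To the best of our knowledge both questions were open. We answer both in the negative.

Our first contribution is that distribution-based reachability is undecidable (Theorem~\ref{thm:six}). Six states and one action suffice, and all transition probabilities can be at least $\frac1{20}$. In such an automaton the optimal probabilities converge geometrically. Simulating a computation is therefore not enough: the limit must be exactly $\frac12$, however irregular the computation is. We achieve this by reading a vector of six values as a quadratic polynomial in two variables. The polynomial measures a squared error, and in every state the best transition is the one that performs the next step of a tag system. We also show that the least possible amount of nondeterminism, one state with two transitions, already gives undecidability (Theorem~\ref{thm:one}).

Our second contribution is that PCTL equivalence is undecidable for automata with eleven states (Theorem~\ref{thm:pctl}). The proof covers every relation, on states or on distributions, that relates PCTL-equivalent states and preserves the maximal probabilities of bounded reachability. It follows that every PCTL-preserving reduction algorithm returns arbitrarily large automata on some inputs for which twelve states would do (Corollary~\ref{cor:quotient}).

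Finally, we draw three further consequences. The undiscounted approximate bisimilarity of~\cite{FSZ15} is undecidable over a single action. So is a priori trace equivalence, for which Positivity-hardness was known~\cite{HHOS18}. The threshold problem for the optimal termination probability of one-counter MDPs~\cite{BBEKW10} is undecidable as well; here too the known lower bound was Positivity-hardness~\cite{PB24}.

\emph{Organization of the paper.} Section~\ref{sec:rel} reviews related work, and Section~\ref{sec:pre} fixes notation. Section~\ref{sec:pa} defines the automata and the problems. Distribution-based reachability is treated in Section~\ref{sec:reach}, and PCTL equivalence in Section~\ref{sec:pctl}. Section~\ref{sec:other} contains the further consequences, and Section~\ref{sec:conclusion} lists what remains open.

\section{Related Works}\label{sec:rel}

Korthikanti, Viswanathan, Agha and Kwon~\cite{KVAK10} studied MDPs as transformers of distributions and proved model checking undecidable for general temporal specifications over linear constraints. Our specification is a single inequality at a single moment, so it cannot restrict the scheduler along the way. Doyen, Massart and Shirmohammadi~\cite{DMS19} showed that the problems in which the mass must reach or approach $1$ are decidable. Balaji, Kiefer, Novotn\'y, P\'erez and Shirmohammadi~\cite{BKNPS19} showed that value iteration can carry out computations: finding an optimal action for a horizon given in binary is EXPTIME-complete. Their problem compares optimal values with each other, whereas ours compares them with a constant.

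Among equivalences, distribution-based bisimilarity is decidable~\cite{HKK14,FKS20}. Fijalkow, Kiefer and Shirmohammadi~\cite{FKS20} proved trace refinement and trace equivalence of labelled MDPs undecidable. Van Heerdt, Hsu, Ouaknine and Silva~\cite{HHOS18} did the same for the equivalence that compares optimal probabilities word by word, and proved its one-letter case Positivity-hard. These undecidability proofs, like the one in~\cite{FSZ15}, start from Rabin's automata with several letters. They do not address PCTL, which ignores actions but can refer to the branching structure through nested formulas. For one-counter MDPs, the qualitative termination problems are decidable~\cite{BBEKW10} and the optimal probability can be approximated~\cite{BBEK13}.

Several ingredients of our proofs are borrowed. Encoding words as numbers and comparing them by a squared difference is the classical route to undecidability for Rabin's automata~\cite{NH69,BC03}. Making a linear system stochastic by an affine change of coordinates is in the spirit of Turakainen~\cite{Tur69}. The spacing by numbers with distinct sums in Section~\ref{sec:single} is the usual Sidon set device. Offering a choice between two components, so that the optimum changes exactly when one of them is better for some horizon, is the idea used in~\cite{HHOS18,PB24}. The new step is Lemma~\ref{lem:choice}, by which optimality alone makes all states take the same, correct, choice.

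\section{Preliminaries}\label{sec:pre}

\paragraph{Distributions} We write $\dist(S)$ for the set of probability distributions over a finite set $S$, and $\dirac s$ for the distribution concentrated on $s$. For $\mu,v\in\mathbb R^S$ let $\mu\cdot v=\sum_s\mu(s)v(s)$. The indicator vector of $F\subseteq S$ is $\eta_F$, and $\mu(F)=\mu\cdot\eta_F$. All probabilities in the input of a decision problem are rational. The classes $\Sigma^0_1$ and $\Pi^0_1$ consist of the recursively enumerable sets and of their complements.

\paragraph{Tag systems} A \emph{tag system} consists of an alphabet $\{1,\ldots,k\}$, a nonempty word $P(b)$ for each letter $b<k$, and a nonempty initial word $w_0$. A word is \emph{final} if it has fewer than two letters or begins with $k$. If $w_n=bcu$ is not final, where $b$ and $c$ are letters, then $w_{n+1}=uP(b)$. The system \emph{halts} if some $w_n$ is final. Tag systems of this form simulate Turing machines effectively, which gives the following.

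\begin{theorem}[Cocke and Minsky~\cite{CM64}; see also~\cite{Rog96}]\label{thm:tag}
The problem whether a given tag system halts is $\Sigma^0_1$-complete.
\end{theorem}

\section{Probabilistic Automata and Logical Equivalence}\label{sec:pa}

\subsection{Probabilistic Automata}

Our lower bounds need only Segala automata with a single action $a$, so we omit the action from the notation. Giving each transition an action of its own turns such an automaton into an MDP in the usual sense.

\begin{definition}[Probabilistic automaton]
An \emph{automaton} $\A=(S,\to,L,\alpha)$ has a finite set $S$ of states, a finite transition relation ${\to}\subseteq S\times\dist(S)$, a labelling $L$ of states by sets of atomic propositions, and an initial distribution $\alpha$. Except in Section~\ref{sec:trace}, every state has at least one transition.
\end{definition}

Following~\cite{FSZ15}, we write $\mu\to\mu'$ if $\mu'=\sum_s\mu(s)\mu_s$, where each $\mu_s$ is a convex combination of transitions of $s$. The successors of $\mu$ form a convex set. A distribution is \emph{reachable} if it is obtained from $\alpha$ in finitely many such steps. Let $F$ be the set of states that carry a distinguished proposition; we call them \emph{accepting}.

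\begin{definition}[Distribution-based reachability]
Let ${\bowtie}\in\{>,\ge,=\}$. The \emph{$\bowtie$-reachability problem} asks whether a given automaton has a reachable distribution $\mu$ with $\mu(F)\bowtie\frac12$.
\end{definition}

For $v\in\mathbb R^S$ and $n\ge0$, put
\[
(\T v)(s)=\max_{s\to\mu}\mu\cdot v,\qquad V_n=\T^n\eta_F,\qquad \val_n=\alpha\cdot V_n .
\]

\begin{lemma}\label{lem:val}
The largest value of $\mu(F)$ over the distributions $\mu$ reachable in exactly $n$ steps is $\val_n$.
\end{lemma}
\begin{proof}
The choices in different states are independent, so $\max\{\mu'\cdot v\mid\mu\to\mu'\}=\mu\cdot\T v$ for all $\mu$ and $v$. Apply this $n$ times, starting from the last step.
\end{proof}

The smallest value is computed in the same way, and by convexity all values in between occur. Hence the three reachability problems belong to $\Sigma^0_1$.

\subsection{PCTL and Reachability Equivalence}

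The state formulas $\phi$ and path formulas $\psi$ of PCTL~\cite{HJ94,BK08} are given by
\[
\phi::=p\mid\neg\phi\mid\phi\wedge\phi\mid\PP_{\bowtie q}(\psi),\qquad
\psi::=\X\phi\mid\phi\U^{\le n}\phi ,
\]
where $p$ is an atomic proposition, ${\bowtie}\in\{<,\le,\ge,>\}$, $q$ is rational and $n\in\mathbb N\cup\{\infty\}$. We abbreviate $\mathit{true}\U^{\le n}\phi$ by $\Diamond^{\le n}\phi$. A \emph{scheduler} chooses a transition, possibly at random, after each finite path. A state satisfies $\PP_{\bowtie q}(\psi)$ if, under every scheduler, the probability of $\psi$ from that state is $\bowtie q$.

We use the following standard facts~\cite{BA95,BK08}. For $\opt\in\{\max,\min\}$, the optimal probability $\Pr^{\opt}(\psi)(s)$ is attained by a scheduler, and it is a computable rational number. These two numbers therefore determine whether $s$ satisfies $\PP_{\bowtie q}(\psi)$. If $D_i$ is the set of states satisfying $\phi_i$, then
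\begin{align}
\Pr^{\opt}(\X\phi_2)(s)&=\opt_{s\to\mu}\ \mu\cdot\eta_{D_2},\label{eq:next}\\
\Pr^{\opt}(\phi_1\U^{\le n}\phi_2)(s)&=
\begin{cases}
1&\text{if }s\in D_2,\\
\opt\limits_{s\to\mu}\ \mu\cdot\Pr^{\opt}(\phi_1\U^{\le n-1}\phi_2)&\text{if }s\in D_1\setminus D_2\text{ and }n>0,\\
0&\text{otherwise,}
\end{cases}\label{eq:until}
\end{align}
where $\infty-1=\infty$.

\begin{definition}[Logical equivalences]
We write $s\pctl t$ if the states $s$ and $t$ satisfy the same state formulas. Fix a proposition $\goal$ and let $R_n=\Pr^{\max}(\Diamond^{\le n}\goal)$. For distributions we write $\mu\reach\nu$ if $\mu\cdot R_n=\nu\cdot R_n$ for all $n\in\mathbb N$.
\end{definition}

Clearly $s\pctl t$ implies $\dirac s\reach\dirac t$. The next example, of a kind given in~\cite{SZGN13}, shows why $\pctl$ is coarser than bisimilarity.

\begin{example}\label{ex:hidden}
Take three absorbing states with different labels. Let $r$ have the transitions $(\frac12,\frac12,0)$ and $(0,0,1)$ to them. Let $r'$ have the same label and the same transitions, and in addition $(\frac12,0,\frac12)$. The new transition is not a convex combination of the old ones. However, all vectors in \eqref{eq:next} and \eqref{eq:until} take only the values $0$ and $1$ on absorbing states, and on such vectors the new transition changes neither the maximum nor the minimum. Thus $r\pctl r'$.
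\end{example}

\section{Distribution-based Reachability}\label{sec:reach}

In this section we prove that the reachability problems are undecidable. Section~\ref{sec:construction} builds an automaton with six states from a tag system, and Section~\ref{sec:correct} computes its optimal values. Section~\ref{sec:single} removes all nondeterminism except one binary choice.

\subsection{An Automaton with Six States}\label{sec:construction}

Fix a tag system with $k$ letters, and set
\[
K=2k+2,\qquad \beta=\frac1{60K^4},\qquad C=\frac{2K^2}{\beta},\qquad \theta=\frac1{8CK^2}.
\]
Let $\Q$ be the six-dimensional space of real polynomials of degree at most two in $x$ and $y$. We write $\|q\|$ for the sum of the absolute values of the coefficients of $q$. Note that $\|qq'\|\le\|q\|\,\|q'\|$.

For a word $w=b_1\cdots b_m$ over $\{0,\ldots,k\}$, where $0$ serves as a blank, define
\[
[w]=\sum_{j=1}^m b_j\,\theta^{j-1},\qquad \ell_w(x,y)=[w]+\theta^{m}y-x .
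\]
Then $0\le[w]\le 2k$ and $\|\ell_w\|\le K$. The coefficient of $x^2$ in $\ell_w^2$ is $1$.

A pair $bc\in\{0,\ldots,k\}^2$ is \emph{running} if $1\le b<k$ and $c\ge1$. Otherwise it is \emph{stopping}. With each running pair we associate the affine map
\[
\Phi_{bc}(x,y)=\bigl([bc]+\theta^2x,\ \ [P(b)]+\theta^{|P(b)|}y\bigr).
\]
Substituting $\Phi_{bc}$ performs a step of the tag system if $bc$ is the front of the word. Otherwise it leaves an error term.

\begin{lemma}\label{lem:step}
Let $w=bcu$, let $b'c'$ be any pair, and put $\Delta=[bc]-[b'c']$. If $b'c'\ne bc$, then $|\Delta|\ge\theta$. If $b'c'$ is running, then
\[
\ell_w\circ\Phi_{b'c'}=\Delta+\theta^2\,\ell_{uP(b')} .
\]
\end{lemma}
\begin{proof}
We have $\Delta=(b-b')+\theta(c-c')$. If $b=b'$ and $c\neq c'$, then $|\Delta|\ge\theta$. If $b\ne b'$, then $|\Delta|\ge1-k\theta\ge\theta$. For the identity, note that $[vv']=[v]+\theta^{|v|}[v']$ for all words $v,v'$. Hence
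\[
\ell_w\circ\Phi_{b'c'}=[wP(b')]+\theta^{|wP(b')|}y-[b'c']-\theta^2x ,
\]
and $[wP(b')]=[bc]+\theta^2[uP(b')]$.
\end{proof}

Next we choose coordinates in which these substitutions become stochastic. Let
\[
g_1=-\ell_{w_0}^2,\quad g_2=x,\quad g_3=y,\quad g_4=xy,\quad g_5=y^2,\quad g_6=-(g_1+\cdots+g_5),
\]
so that $\|g_j\|\le K^2+4\le2K^2$ for all $j$. Put
\[
p_1=\tfrac12+\beta g_1,\qquad p_j=\tfrac1{10}+\beta g_j\quad(2\le j\le 6).
\]
The polynomials $1,g_1,\ldots,g_5$ form a basis of $\Q$, and $p_1+\cdots+p_6=1$. So $p_1,\ldots,p_6$ is a basis too. Let $\lambda_1,\ldots,\lambda_6$ be the dual basis, that is, $q=\sum_i\lambda_i(q)\,p_i$ for all $q\in\Q$. In particular $\lambda_i(1)=1$.

\begin{lemma}\label{lem:norm}
For all $i$ and all $q\in\Q$ we have $|\lambda_i(q)|\le C\|q\|$.
\end{lemma}
\begin{proof}
Write $q=\gamma_0+\sum_{j=1}^5\gamma_jg_j$. The coefficient of $x^2$ in $q$ is $-\gamma_1$, and the other $\gamma_j$ are the coefficients of $q-\gamma_1g_1$. Hence $\sum_j|\gamma_j|\le(2+K^2)\|q\|\le2K^2\|q\|$. Since $\lambda_i(p_j)\in\{0,1\}$ and $\lambda_i(1)=1$, the functional $\lambda_i$ has absolute value at most $1/\beta$ on each of $1,g_1,\ldots,g_5$.
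\end{proof}

A linear functional $\xi$ on $\Q$ with $\xi(1)=1$ determines the vector $\mu_\xi=(\xi(p_1),\ldots,\xi(p_6))$, whose entries sum to $1$. By the definition of the dual basis,
\begin{equation}\label{eq:dual}
\sum_{j=1}^6\mu_\xi(j)\,\lambda_j(q)=\xi(q)\qquad\text{for all }q\in\Q .
\end{equation}
We use three kinds of such functionals:
\begin{align*}
\iota(q)&=q(0,0),\\
\xi_{i,bc}(q)&=\lambda_i(q\circ\Phi_{bc})&&\text{if $bc$ is running,}\\
\xi_{i,bc}(q)&=q([bc],0)-\theta^3\cdot(\text{coefficient of $x^2$ in $q$})&&\text{if $bc$ is stopping.}
\end{align*}

\begin{definition}\label{def:six}
The automaton $\A$ of the tag system has the states $S=\{1,\ldots,6\}$, with $F=\{1\}$ and $\alpha=\mu_\iota$. For every pair $bc\in\{0,\ldots,k\}^2$, state $i$ has the transition $\mu_{\xi_{i,bc}}$.
\end{definition}

All these vectors are rational and computable. We check that they are distributions.

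\begin{lemma}\label{lem:positive}
Every entry of $\alpha$, and of each transition of $\A$, is at least $\frac1{20}$.
\end{lemma}
\begin{proof}
As $3K^4\beta=\frac1{20}$, it suffices to show $|\xi(g_j)|\le3K^4$ for each functional $\xi$ above. At a point $z\in[0,K]^2$ we have $|g_j(z)|\le K^2\|g_j\|\le2K^4$. This settles $\iota$. It also settles the stopping pairs, because $\theta^3\|g_j\|\le K^4$.

Let $\Phi=(\Phi_1,\Phi_2)$ be the map of a running pair, and let $z=\Phi(0,0)\in[0,K]^2$. Each component satisfies $\|\Phi_m\|\le K$ and $\|\Phi_m-z_m\|\le\theta$; here we use that the words $P(b)$ are nonempty. From
\[
\Phi_m\Phi_{m'}-z_mz_{m'}=(\Phi_m-z_m)\Phi_{m'}+z_m(\Phi_{m'}-z_{m'})
\]
we obtain $\|q\circ\Phi-q(z)\|\le2K\theta\|q\|$, first for monomials and then for all $q\in\Q$. By Lemma~\ref{lem:norm},
\[
|\lambda_i(g_j\circ\Phi)|\le|g_j(z)|+4CK^3\theta\le2K^4+K/2\le3K^4 ,
\]
as required.
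\end{proof}

\subsection{The Optimal Values}\label{sec:correct}

We call $\xi_{i,bc}(\ell_w^2)$ the \emph{cost} of the pair $bc$ in state $i$ for the word $w$. The next lemma shows that the cheapest pair does not depend on the state, as long as $w$ is not final.

\begin{lemma}\label{lem:choice}
Let $i\in S$, and let $w$ be a word over $\{1,\ldots,k\}$.
\begin{enumerate}
\item If $w=bcu$ is not final, then the least cost in state $i$ is $\theta^4\lambda_i(\ell_{uP(b)}^2)$.
\item If $w$ is final, then some pair has negative cost in state $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:norm} and the choice of $\theta$, every word $v$ satisfies
\[
\theta^4|\lambda_i(\ell_v^2)|\le CK^2\theta^4=\theta^3/8,\qquad
2\theta^2|\lambda_i(\ell_v)|\le2CK\theta^2\le\theta/4,\qquad
\theta^2[v]\le\theta/4 .
\]

(1) The pair $bc$ is running. By Lemma~\ref{lem:step} its cost is $\theta^4\lambda_i(\ell_{uP(b)}^2)$, which is at most $\theta^3/8$. Now let $b'c'\ne bc$, so that $\Delta=[bc]-[b'c']$ satisfies $|\Delta|\ge\theta$. If $b'c'$ is running, put $v=uP(b')$. By Lemma~\ref{lem:step} the cost is
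\[
\Delta^2+2\Delta\theta^2\lambda_i(\ell_v)+\theta^4\lambda_i(\ell_v^2)\ \ge\ |\Delta|\Bigl(|\Delta|-\frac\theta4\Bigr)-\frac{\theta^3}8\ \ge\ \frac{\theta^2}2 .
\]
If $b'c'$ is stopping, the cost is
\[
\bigl(\Delta+\theta^2[u]\bigr)^2-\theta^3\ \ge\ \frac{9\theta^2}{16}-\theta^3\ \ge\ \frac{\theta^2}2 .
\]
In both cases it exceeds $\theta^3/8$.

(2) Pad $w$ with blanks to length at least two, which does not change $[w]$, and write the result as $bcu$. Then $bc$ is stopping. Its cost is $([w]-[bc])^2-\theta^3=\theta^4[u]^2-\theta^3$, which is negative because $K^2\theta<1$.
\end{proof}

\begin{theorem}\label{thm:six}
Let $\A$ be the automaton of a tag system.
\begin{enumerate}
\item If the tag system does not halt, then $\val_n<\frac12$ for all $n$.
\item If it halts, then $\val_n>\frac12$ for all sufficiently large $n$, and some reachable $\mu$ has $\mu(F)=\frac12$.
\end{enumerate}
Consequently, for each ${\bowtie}\in\{>,\ge,=\}$, the $\bowtie$-reachability problem is $\Sigma^0_1$-complete, even for automata with six states in which all transition probabilities are at least $\frac1{20}$.
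\end{theorem}
\begin{proof}
Whenever $w_n$ is defined, put $q_n=\frac12-\beta\theta^{4n}\ell_{w_n}^2$. We claim that
\begin{equation}\label{eq:invariant}
V_n(i)=\lambda_i(q_n)\qquad\text{for all }i\in S .
\end{equation}
This holds for $n=0$, since $q_0=p_1$ and $F=\{1\}$. If it holds for $n$, then \eqref{eq:dual} gives
\begin{equation}\label{eq:bellman}
V_{n+1}(i)=\max_{bc}\xi_{i,bc}(q_n)=\tfrac12-\beta\theta^{4n}\min_{bc}\xi_{i,bc}(\ell_{w_n}^2).
\end{equation}
If $w_n$ is not final, the right-hand side equals $\lambda_i(q_{n+1})$ by Lemma~\ref{lem:choice}(1). This proves the claim.

Every $w_n$ is nonempty, so $[w_n]\ge1$. By \eqref{eq:dual} and \eqref{eq:invariant},
\[
\val_n=\iota(q_n)=\tfrac12-\beta\theta^{4n}[w_n]^2<\tfrac12
\]
whenever $w_n$ is defined. This gives (1).

Suppose that $w_m$ is final. By \eqref{eq:bellman} and Lemma~\ref{lem:choice}(2), all entries of $V_{m+1}$ exceed $\frac12$. The operator $\T$ preserves this property, so $\val_n>\frac12$ for all $n>m$. By Lemma~\ref{lem:val}, some reachable $\nu$ has a successor $\mu'$ with $\mu'(F)>\frac12$. Taking the pair $00$ in every state instead leads from $\nu$ to a distribution $\mu''$ with $\mu''(F)=\frac12-\beta([w_0]^2-\theta^3)<\frac12$. A convex combination of $\mu'$ and $\mu''$ is a successor of $\nu$ that gives $F$ mass exactly $\frac12$. This gives (2). The last statement follows from Theorem~\ref{thm:tag} and Lemmas~\ref{lem:val} and~\ref{lem:positive}.
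\end{proof}

At this size nondeterminism is essential. In a Markov chain with six states and positive transition probabilities, $\val_n$ converges at a computable geometric rate to a computable rational limit. If the limit is not $\frac12$, this decides $>$-reachability. If it is $\frac12$, then $\frac12-\val_n$ satisfies a linear recurrence of order at most five, and nonnegativity of such sequences is decidable~\cite{OW14}.

\subsection{A Single Binary Choice}\label{sec:single}

We now trade states for nondeterminism. The idea is to let one state do the work of all states in turn. We first pack the vectors $V_n$ into one scalar sequence.

\begin{lemma}\label{lem:scalar}
From any automaton one can compute positive integers $N$ and $M$, nonnegative rationals $c_e(d)$ for $e\in\{0,1\}$ and $1\le d<2M$ with $\sum_dc_e(d)=N$, and ultimately periodic rational sequences $f_0,f_1,f$ with $|f_0|,|f_1|\le N$ and $|f|\le1$, such that the following holds. Let $u_m=0$ for $m<0$, let $u_0=1$, and let
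\begin{equation}\label{eq:scalar}
u_m=\max_{e\in\{0,1\}}\Bigl(\sum_dc_e(d)\,u_{m-d}+f_e(m)\Bigr)\qquad(m\ge1).
\end{equation}
Then $u_m+f(m)>0$ for some $m\ge0$ if and only if $\val_n>\frac12$ for some $n$.
\end{lemma}
\begin{proof}
\emph{Normal form.} Choose $h\ge2$ such that every state has at most $2^h$ transitions. Make each state $s$ the root of a complete binary tree with $h$ levels of nodes, in which the new nodes are not accepting. Assign the transitions of $s$, each at least once, to the $2^h$ edges that leave the last level. Add a non-accepting initial state with two transitions, both equal to $\alpha$. The new automaton has value $\val_n$ at time $1+hn$, and value $0$ at all other times. Finally take two copies of every state, and let its transition number $e$ lead into copy $e$.

We may thus assume that $\alpha=\dirac o$ for a state $o$, that $S$ is the disjoint union of $S_0$ and $S_1$, and that each state $s$ has exactly two transitions $\nu_{s,0}$ and $\nu_{s,1}$, where the support of $\nu_{s,e}$ lies in $S_e\setminus\{s\}$.

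\emph{The sequence.} Let $S=\{s_1,\ldots,s_N\}$, $\pos(s_j)=4^j$ and $M=4^{N+1}$. Reading digits in base $4$ shows:
\begin{quote}
$(*)$\quad A multiset of at most three states is determined by the sum of its positions modulo $M$.
\end{quote}
Call $m\ge1$ \emph{occupied} if $m=nM+\pos(s)$ for some $n\ge0$ and $s\in S$, and in this case put $u_m=V_n(s)$. Put $u_0=1$, and $u_m=0$ for all other integers $m$. We choose the coefficients so that this sequence satisfies \eqref{eq:scalar}. For $s\ne t$ let
\[
c_e\bigl(M+\pos(s)-\pos(t)\bigr)=\nu_{s,e}(t),
\]
and let $c_e(d)=0$ for all other $d$. By $(*)$ this is well defined, and $\sum_dc_e(d)=N$. Write $\sigma_e(m)=\sum_dc_e(d)u_{m-d}$, so that $0\le\sigma_e(m)\le N$.

Let $m\ge2M$. Then $m-d\ge1$ for all $d$, so the term of $\sigma_e(m)$ that belongs to $(s,t)$ vanishes unless
\begin{equation}\label{eq:hit}
\nu_{s,e}(t)>0\quad\text{and}\quad m+\pos(t)\equiv\pos(r)+\pos(s)\pmod M\ \text{ for some }r\in S .
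\end{equation}
Call $e$ \emph{exposed} at $m$ if \eqref{eq:hit} holds for some $s$ and $t$. There are two cases.
\begin{itemize}
\item Suppose $m=nM+\pos(s')$ is occupied. By $(*)$, condition \eqref{eq:hit} implies $\{s',t\}=\{r,s\}$, and since $s\ne t$ we get $s=s'$. Hence $\sigma_e(m)=\nu_{s',e}\cdot V_{n-1}$, and $\max_e\sigma_e(m)=V_n(s')=u_m$.
\item Suppose $m$ is not occupied. Then at most one $e$ is exposed. Indeed, assume that $r,s,t$ satisfy \eqref{eq:hit} for $e=0$, and that $r',s',t'$ do so for $e=1$. By $(*)$ the multisets $\{r,s,t'\}$ and $\{r',s',t\}$ coincide. We have $t\ne s$, and $t\neq t'$ because $t\in S_0$ and $t'\in S_1$. So $t=r$ and $m\equiv\pos(s)$, a contradiction.
\end{itemize}
For $m\ge2M$, let $f_e(m)=-N$ if $m$ is not occupied and $e$ is exposed at $m$, and let $f_e(m)=0$ otherwise. This depends only on $m$ modulo $M$. If $m$ is not occupied, an unexposed $e$ contributes $0$ to the maximum in \eqref{eq:scalar}, and an exposed one at most $0$. So \eqref{eq:scalar} holds in both cases. For $1\le m<2M$ we enforce it by setting $f_e(m)=u_m-\sigma_e(m)$.

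Finally, let $f(m)=-\frac12$ if $m\equiv\pos(o)\pmod M$, and $f(m)=-1$ otherwise. As $u_m\le1$, we have $u_m+f(m)>0$ exactly when $m=nM+\pos(o)$ and $V_n(o)>\frac12$.
\end{proof}

\begin{theorem}\label{thm:one}
The $>$-reachability problem is $\Sigma^0_1$-complete for automata in which one state has two transitions and every other state has exactly one.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:six} and Lemma~\ref{lem:scalar}, it suffices to realise \eqref{eq:scalar} by such an automaton. In the automaton under construction, write $Y_m(\mu)=2\,\mu\cdot V_m-1$. This is an affine function of $\mu$.

For $p\in[0,1]$ and a distribution $\nu$, let $\langle p,\nu\rangle$ be the distribution that gives mass $p$ to a new accepting state and mass $1-p$ to a new non-accepting state, both with the single transition $\nu$. Then
\[
Y_0(\langle p,\nu\rangle)=2p-1,\qquad Y_{m+1}(\langle p,\nu\rangle)=Y_m(\nu).
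\]
Let $\star$ be an accepting state, and let $\epsilon=1/(2N)$. We use three components.
\begin{itemize}
\item The loop $O=\langle\frac12,O\rangle$ satisfies $Y_m(O)=0$ for all $m$.
\item The delays $D_1=\dirac\star$ and $D_{d+1}=\langle\frac12,D_d\rangle$ satisfy $Y_{m-1}(D_d)=Y_{m-d}(\dirac\star)$ for $m\geq1$, where the right-hand side is read as $0$ if $m<d$.
\item For an ultimately periodic sequence $g$ with values in $[-1,1]$, let $Z_j=\langle\frac{1+g(j)}2,\ \epsilon Z_{j+1}+(1-\epsilon)O\rangle$ for $j\geq0$. By periodicity finitely many states suffice. The distribution $Z[g]=Z_0$ satisfies $Y_m(Z[g])=\epsilon^mg(m)$.
\end{itemize}
For $e\in\{0,1\}$, give $\star$ the transition
\[
\sum_d\epsilon^dc_e(d)\,D_d\ +\ \epsilon N\,Z\bigl[j\mapsto f_e(j+1)/N\bigr]\ +\ \rho_e\,O ,
\]
where $\rho_e$ is the remaining weight. It is nonnegative because $2\epsilon N=1$. We have $Y_0(\dirac\star)=1$, and for $m\ge1$,
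\[
Y_m(\dirac\star)=\max_e\Bigl(\sum_d\epsilon^dc_e(d)\,Y_{m-d}(\dirac\star)+\epsilon^mf_e(m)\Bigr).
\]
By induction $Y_m(\dirac\star)=\epsilon^mu_m$. With the initial distribution $\frac12\dirac\star+\frac12Z[f]$, the value at time $m$ is therefore $\frac12+\frac14\epsilon^m(u_m+f(m))$.
\end{proof}

\section{PCTL Equivalence}\label{sec:pctl}

Throughout this section and the next, $\A$ is the six-state automaton of a tag system, and $S$, $F$, $\alpha$, $V_n$ and $\val_n$ refer to it. PCTL speaks about reaching a set \emph{within} $n$ steps, so we first express $\val_n$ in these terms. We then construct two states that no other formula can separate.

\subsection{From Exact to Bounded Reachability}

For each sign $\pm$, let $h(s)=\frac32\pm(\eta_F(s)-\frac12)\in\{1,2\}$. The automaton $\A^\pm$ has the states $S\cup\{z,\top\}$. Each transition $s\to\mu$ of $\A$ is replaced by the transition that gives $t\in S$ the mass
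\[
\frac{\mu(t)\,h(t)}{2\,h(s)}
\]
and gives the remaining mass to $\top$. Further, $z\to\frac12\dirac z+\frac12\dirac\top$ and $\top\to\dirac\top$. Let $\alpha^\pm$ give mass $\alpha(t)h(t)/2$ to each $t\in S$ and the rest to $\top$, and let $\zeta=\frac34\dirac z+\frac14\dirac\top$.

Let $W^+_n(s)$ be the largest probability in $\A^+$, and $W^-_n(s)$ the smallest probability in $\A^-$, of being outside $\top$ after $n$ steps from $s$.

\begin{lemma}\label{lem:kill}
We have $W^\pm_n(z)=2^{-n}$, and $W^\pm_n(s)=2^{-n}\bigl(\frac32\pm(V_n(s)-\frac12)\bigr)/h(s)$ for $s\in S$. Consequently,
\[
\zeta\cdot W_n^\pm=\tfrac34\,2^{-n},\qquad(\alpha^\pm-\zeta)\cdot W_n^\pm=\pm\,2^{-n-1}\bigl(\val_n-\tfrac12\bigr).
\]
\end{lemma}
\begin{proof}
The value at $z$ is clear, and $W_n^\pm(\top)=0$. For $s\in S$ we use induction on $n$. Both sides equal $1$ for $n=0$. By the induction hypothesis, the inner product of $W^\pm_n$ with the transition that replaces $s\to\mu$ is $2^{-n-1}\bigl(\frac32\pm(\mu\cdot V_n-\frac12)\bigr)/h(s)$. Maximising this for the sign $+$, or minimising it for the sign $-$, replaces $\mu\cdot V_n$ by $V_{n+1}(s)$. The last two identities follow by substitution.
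\end{proof}

\subsection{Undecidability}

As in Example~\ref{ex:hidden}, our two states differ by one transition. We arrange that it matters only for value vectors in a prescribed open cone, or in its negative.

\begin{definition}\label{def:eleven}
The automaton $\B$ extends $\A^-$ by an absorbing state $\bot$ and two states $r$ and $r'$. Only $\top$ is labelled, with $\goal$. Let $I=S\cup\{z\}$, let $\omega$ be the uniform distribution on the nine states $I\cup\{\top,\bot\}$, and let
\[
E=\{\alpha^--\zeta\}\ \cup\ \{\dirac\top-\dirac s\mid s\in I\}\ \cup\ \{\dirac s-\dirac\bot\mid s\in I\}.
\]
The transitions of $r$ are the vectors $\omega-\frac19e$ with $e\in E$. The state $r'$ has the same transitions, and also $\omega$.
\end{definition}

Each $e\in E$ has entries in $[-1,1]$ that sum to $0$, so the transitions are distributions. For every vector $v$,
\begin{align}
\max_{r'\to\mu}\mu\cdot v\ne\max_{r\to\mu}\mu\cdot v&\iff e\cdot v>0\text{ for all }e\in E,\label{eq:max}\\
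\min_{r'\to\mu}\mu\cdot v\ne\min_{r\to\mu}\mu\cdot v&\iff e\cdot v<0\text{ for all }e\in E.\label{eq:min}
\end{align}
In $\B$ we have $R_n(\bot)=0$, and $R_n=1-W_n^-$ on $I\cup\{\top\}$. Lemma~\ref{lem:kill} therefore gives
\begin{equation}\label{eq:R}
(\alpha^--\zeta)\cdot R_n=2^{-n-1}\bigl(\val_n-\tfrac12\bigr),\qquad
1-2^{1-n}\le R_n(s)\le1-2^{-n-1}\quad(s\in I).
\end{equation}

\begin{lemma}\label{lem:halts}
If the tag system halts, then $R_n(r)\ne R_n(r')$ for some $n$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:six} there is $n\ge2$ with $\val_n>\frac12$. By \eqref{eq:R}, $e\cdot R_n>0$ for all $e\in E$. Hence $R_{n+1}(r)\ne R_{n+1}(r')$ by \eqref{eq:until} and \eqref{eq:max}.
\end{proof}

\begin{lemma}\label{lem:runs}
If the tag system does not halt, then $r\pctl r'$.
\end{lemma}
\begin{proof}
We show by induction on formulas that $r$ and $r'$ satisfy the same state formulas and have the same optimal probabilities for all path formulas. Atomic propositions and Boolean connectives are immediate, and $\PP_{\bowtie q}(\psi)$ is determined by the optimal probabilities of $\psi$.

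So let $\psi$ be $\X\phi_2$ or $\phi_1\U^{\le m}\phi_2$, and let $D_i$ be the set of states satisfying $\phi_i$. By induction, each $D_i$ contains both or neither of $r$ and $r'$. Suppose that $\Pr^{\opt}(\psi)(r)\ne\Pr^{\opt}(\psi)(r')$. By \eqref{eq:next} and \eqref{eq:until}, both numbers are then obtained by optimising $\mu\cdot v$ over the transitions, for the same vector $v\in[0,1]^{11}$. By \eqref{eq:max} and \eqref{eq:min}, one of the following holds:
\begin{enumerate}
\item[(a)] $\opt=\max$, $\ v(\bot)<v(s)<v(\top)$ for all $s\in I$, and $(\alpha^--\zeta)\cdot v>0$;
\item[(b)] $\opt=\min$, and $v(\top)<v(s)<v(\bot)$ for all $s\in I$.
\end{enumerate}
In either case $0<v(s)<1$ for all $s\in I$. So $v$ is not an indicator vector, and $v=\Pr^{\opt}(\phi_1\U^{\le n}\phi_2)$ with $n=m-1$. Moreover, \eqref{eq:until} shows that $I\subseteq D_1\setminus D_2$.

The only state outside $I$ that can be reached from $I$ is $\top$. Since $v$ is positive on $I$, it follows that $\top\in D_2$, and so $v(\top)=1$. This excludes (b). It also shows that a path from $I\cup\{\top\}$ satisfies $\phi_1\U^{\le n}\phi_2$ exactly when it satisfies $\Diamond^{\le n}\goal$. If $n=\infty$, then $v=1$ on $I$ by \eqref{eq:R}, a contradiction. So $n$ is finite, and $v=R_n$ on $I\cup\{\top\}$. This set contains the supports of $\alpha^-$ and $\zeta$. Now (a) and \eqref{eq:R} give $\val_n>\frac12$, which contradicts Theorem~\ref{thm:six}.
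\end{proof}

\begin{theorem}\label{thm:pctl}
PCTL equivalence is $\Pi^0_1$-complete, even for automata with eleven states and one atomic proposition. More generally, suppose that a relation $\approx$ on distributions is given for every automaton, and that for all states $s$ and $t$,
\[
s\pctl t\ \Longrightarrow\ \dirac s\approx\dirac t\ \Longrightarrow\ \dirac s\reach\dirac t .
\]
Then deciding whether $\dirac s\approx\dirac t$ is $\Pi^0_1$-hard.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:halts} and~\ref{lem:runs}, $\dirac r\approx\dirac{r'}$ holds in $\B$ exactly when the tag system does not halt, and the same is true of $r\pctl r'$. Hardness follows from Theorem~\ref{thm:tag}. PCTL equivalence is in $\Pi^0_1$, since one can enumerate all formulas and model check each of them.
\end{proof}

The proof of Lemma~\ref{lem:runs} allows arbitrary subsets of the nine lower states. So the theorem also holds if these states all carry different labels. The step bounds, on the other hand, are needed.

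\begin{proposition}\label{prop:bounded}
Given an automaton, two states and $m\in\mathbb N$, one can decide whether the states agree on all PCTL formulas with step bounds in $\{0,\ldots,m,\infty\}$. No computable function of the automaton yields an $m$ for which this relation is always $\pctl$.
\end{proposition}
\begin{proof}
The sets of states definable in the fragment form the least family that contains the atomic sets and is closed under the operators. Given argument sets, there are finitely many path formulas. Each of them defines finitely many sets as the threshold varies, and these can be computed from its optimal probabilities. So the family can be computed by saturation. The second claim now follows from Theorem~\ref{thm:pctl}.
\end{proof}

\subsection{State Space Reduction}

Call two automata with single initial states \emph{PCTL equivalent} if their initial states satisfy the same formulas.

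\begin{corollary}\label{cor:quotient}
Consider any algorithm that maps each automaton with a single initial state to a PCTL-equivalent one. For every $N\geq1$ there is an automaton with $N+12$ states that is PCTL equivalent to an automaton with $12$ states, but on which the algorithm returns at least $N$ states.
\end{corollary}
\begin{proof}
Extend $\B$ by unlabelled states $t_0,\ldots,t_N$. For $j\ge1$ let $t_j\to(1-\frac jN)\dirac r+\frac jN\dirac{r'}$. The initial state $t_0$ moves to the uniform distribution on $t_1,\ldots,t_N$.

Suppose the tag system does not halt. Then $r$ and $r'$ have the same optimal probabilities for all path formulas. By \eqref{eq:next}, \eqref{eq:until} and induction on formulas, the result is an equivalent automaton if we delete $r'$ and replace $t_1,\ldots,t_N$ by one state with the transition $\dirac r$. This automaton has $12$ states.

Suppose the tag system halts. By Lemma~\ref{lem:halts} there is an $n$ for which the numbers $\rho_j=R_n(t_j)$, $1\le j\le N$, are pairwise different. The formulas
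\[
\phi_j=\PP_{\le\rho_j}(\Diamond^{\le n}\goal)\wedge\neg\PP_{<\rho_j}(\Diamond^{\le n}\goal)
\]
exclude each other in every automaton, and $t_0$ satisfies $\PP_{>0}(\X\phi_j)$ for all $j$. So every equivalent automaton has at least $N$ states.

If the algorithm returned fewer than $N$ states for all non-halting tag systems, the size of its output would decide halting.
\end{proof}

\section{Consequences for Other Relations and Models}\label{sec:other}

\subsection{Approximate Bisimilarity}

For one action and one atomic proposition, the undiscounted $\epsilon$-bisimilarity $\sim_\epsilon$ of~\cite{FSZ15} is the largest symmetric relation on distributions with the following property. If $\mu\sim_\epsilon\nu$, then $|\mu(F)-\nu(F)|\le\epsilon$, and every step $\mu\to\mu'$ is matched by a step $\nu\to\nu'$ with $\mu'\sim_\epsilon\nu'$. The undecidability proof in~\cite{FSZ15} needs several actions.

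\begin{corollary}
The relation $\sim_{1/2}$ is undecidable for automata with one action and seven states.
\end{corollary}
\begin{proof}
Add a non-accepting absorbing state $\bot$ to $\A$. The only successor of $\dirac\bot$ is $\dirac\bot$. So $\alpha\sim_{1/2}\dirac\bot$ holds exactly when $\mu(F)\le\frac12$ for all reachable $\mu$, and Theorem~\ref{thm:six} applies.
\end{proof}

\subsection{Trace Equivalences}\label{sec:trace}

We now allow states without transitions. The probability of the trace $a^n$ is the probability of performing $n$ steps, where a scheduler must move whenever it can. A priori trace distribution equivalence~\cite{FSZ15} and the semantics of~\cite{HHOS18} allow a separate scheduler for each trace, and so compare extremal probabilities.

\begin{corollary}\label{cor:trace}
For automata with one action, it is undecidable whether two states have the same largest probability for every trace. The same holds for the smallest probability, and for both together. In the first two cases one of the states can be taken from a Markov chain.
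\end{corollary}
\begin{proof}
Remove the loop at $\top$ from $\A^\pm$. Add a state $t$ with the transition $\zeta$, and a state $t'$ with the transitions $\zeta$ and $\alpha^\pm$. No state reachable from $t$ has a choice. Both states perform the traces of length at most one with certainty. Let $\opt=\max$ for the sign $+$, and $\opt=\min$ for the sign $-$. By Lemma~\ref{lem:kill}, the optimal probability of $a^{n+2}$ is $\frac342^{-n}$ from $t$, and from $t'$ it is
\begin{equation}\label{eq:choice}
\opt\bigl\{\zeta\cdot W^\pm_n,\ \alpha^\pm\cdot W^\pm_n\bigr\}=2^{-n}\Bigl(\tfrac34\pm\tfrac12\max\{\val_n-\tfrac12,\,0\}\Bigr).
\end{equation}
By Theorem~\ref{thm:six}, these agree for all $n$ exactly when the tag system does not halt.

For both extremes together, remove the loop at $\top$ from $\B$. The probability of $a^{n+1}$ is then one minus the probability of $\Diamond^{\le n}\goal$ in $\B$, so Lemmas~\ref{lem:halts} and~\ref{lem:runs} apply to $r$ and $r'$.
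\end{proof}

\subsection{One-Counter Markov Decision Processes}

A \emph{one-counter MDP}~\cite{BBEKW10} is an automaton whose steps also change an integer counter by $-1$, $0$ or $+1$. The counter starts at $1$ and is visible to the scheduler. A run \emph{terminates} if the counter reaches $0$.

\begin{corollary}\label{cor:counter}
For one-counter MDPs with ten control states, it is undecidable whether the maximal termination probability is greater than $\frac14$. It is also undecidable whether the minimal termination probability is less than $\frac14$.
\end{corollary}
\begin{proof}
Add to $\A^\pm$ a state $t'$ with the transitions $\zeta$ and $\alpha^\pm$, and an initial state $p\to\frac12\dirac p+\frac12\dirac{t'}$. A step from $p$ increases the counter, a step from $S\cup\{z\}$ decreases it, and the other steps leave it unchanged.

For $n\ge1$, the run enters $t'$ with counter value $n+1$ with probability $2^{-n}$. It then terminates exactly when it is still outside $\top$ after the step from $t'$ and $n$ further steps. The optimal probability of this event is \eqref{eq:choice}, and the scheduler can optimise for each $n$ separately. The optimal termination probability is therefore
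\[
\frac14\ \pm\ \frac12\sum_{n\ge1}4^{-n}\max\{\val_n-\tfrac12,\,0\}.
\]
By Theorem~\ref{thm:six}, the sum is positive exactly when the tag system halts.
\end{proof}

\section{Discussion and Future Work}\label{sec:conclusion}

We have shown that the most basic question about a Segala automaton as a transformer of distributions is undecidable, and that its coarsest PCTL quotient cannot be computed. This places the known reduction techniques in context. Probabilistic bisimilarity and distribution-based bisimilarity are decidable and preserve bounded reachability of absorbing goals. By Theorem~\ref{thm:pctl}, every relation with these two properties must separate some states that no PCTL formula separates.

Our reductions depend on exact comparisons of probabilities. For automata with positive transition probabilities, such as those of Theorem~\ref{thm:six}, the number $\sup_n\val_n$ can still be approximated to any precision. The results also leave Markov chains, and with them the Positivity problem, untouched, although Theorem~\ref{thm:one} comes within one transition of them.

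Two questions remain. We do not know the least number of states for which distribution-based reachability is undecidable. We also do not know whether equivalence for the stronger logic PCTL$^*$ is decidable. Lemma~\ref{lem:runs} uses that a PCTL path formula imposes the same step bound after every successor state, and this is no longer true in PCTL$^*$.

\begin{thebibliography}{99}

\bibitem{Rabin63} M.~O. Rabin, Probabilistic automata, Information and Control 6 (1963) 230--245.

\bibitem{Segala95} R.~Segala, Modeling and Verification of Randomized Distributed Real-Time Systems, Ph.D. thesis, MIT, 1995.

\bibitem{Paz71} A.~Paz, Introduction to Probabilistic Automata, Academic Press, 1971.

\bibitem{HJ94} H.~Hansson, B.~Jonsson, A logic for reasoning about time and reliability, Formal Aspects of Computing 6 (1994) 512--535.

\bibitem{BA95} A.~Bianco, L.~de~Alfaro, Model checking of probabilistic and nondeterministic systems, in: FSTTCS, 1995, pp. 499--513.

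\bibitem{DHR08} L.~Doyen, T.~A. Henzinger, J.-F. Raskin, Equivalence of labeled Markov chains, Int. J. Found. Comput. Sci. 19 (2008) 549--563.

\bibitem{FSZ15} Y.~Feng, L.~Song, L.~Zhang, Distribution-based bisimulation and bisimulation metric in probabilistic automata, arXiv:1512.05027, 2015.

\bibitem{HKK14} H.~Hermanns, J.~Kr\v{c}\'al, J.~K\v{r}et\'insk\'y, Probabilistic bisimulation: naturally on distributions, in: CONCUR, 2014.

\bibitem{AAOW15} S.~Akshay, T.~Antonopoulos, J.~Ouaknine, J.~Worrell, Reachability problems for Markov chains, Inf. Process. Lett. 115 (2015) 155--158.

\bibitem{DMS19} L.~Doyen, T.~Massart, M.~Shirmohammadi, The complexity of synchronizing Markov decision processes, J. Comput. Syst. Sci. 100 (2019) 96--129.

\bibitem{AGV18} S.~Akshay, B.~Genest, N.~Vyas, Distribution-based objectives for Markov decision processes, in: LICS, 2018.

\bibitem{ACMZ24} S.~Akshay, K.~Chatterjee, T.~Meggendorfer, D.~\v{Z}ikeli\'c, Certified policy verification and synthesis for MDPs under distributional reach-avoidance properties, in: IJCAI, 2024.

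\bibitem{ASBBS95} A.~Aziz, V.~Singhal, F.~Balarin, R.~K. Brayton, A.~L. Sangiovanni-Vincentelli, It usually works: the temporal logic of stochastic systems, in: CAV, 1995.

\bibitem{SL95} R.~Segala, N.~A. Lynch, Probabilistic simulations for probabilistic processes, Nordic J. Comput. 2 (1995) 250--273.

\bibitem{SZGN13} L.~Song, L.~Zhang, J.~C. Godskesen, F.~Nielson, Bisimulations meet PCTL equivalences for probabilistic automata, Logical Methods in Computer Science 9~(2) (2013).

\bibitem{HHOS18} G.~van Heerdt, J.~Hsu, J.~Ouaknine, A.~Silva, Convex language semantics for nondeterministic probabilistic automata, in: ICTAC, 2018.

\bibitem{BBEKW10} T.~Br\'azdil, V.~Bro\v{z}ek, K.~Etessami, A.~Ku\v{c}era, D.~Wojtczak, One-counter Markov decision processes, in: SODA, 2010.

\bibitem{PB24} J.~Piribauer, C.~Baier, Positivity-hardness results on Markov decision processes, TheoretiCS 3 (2024).

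\bibitem{KVAK10} V.~A. Korthikanti, M.~Viswanathan, G.~Agha, Y.~Kwon, Reasoning about MDPs as transformers of probability distributions, in: QEST, 2010.

\bibitem{BKNPS19} N.~Balaji, S.~Kiefer, P.~Novotn\'y, G.~A. P\'erez, M.~Shirmohammadi, On the complexity of value iteration, in: ICALP, 2019.

\bibitem{FKS20} N.~Fijalkow, S.~Kiefer, M.~Shirmohammadi, Trace refinement in labelled Markov decision processes, Logical Methods in Computer Science 16~(2) (2020).

\bibitem{BBEK13} T.~Br\'azdil, V.~Bro\v{z}ek, K.~Etessami, A.~Ku\v{c}era, Approximating the termination value of one-counter MDPs and stochastic games, Inf. Comput. 222 (2013) 121--138.

\bibitem{NH69} M.~Nasu, N.~Honda, Mappings induced by PGSM-mappings and some recursively unsolvable problems of finite probabilistic automata, Information and Control 15 (1969) 250--273.

\bibitem{BC03} V.~D. Blondel, V.~Canterini, Undecidable problems for probabilistic automata of fixed dimension, Theory Comput. Syst. 36 (2003) 231--245.

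\bibitem{Tur69} P.~Turakainen, Generalized automata and stochastic languages, Proc. Amer. Math. Soc. 21 (1969) 303--309.

\bibitem{CM64} J.~Cocke, M.~Minsky, Universality of tag systems with $P=2$, J. ACM 11 (1964) 15--20.

\bibitem{Rog96} Y.~Rogozhin, Small universal Turing machines, Theor. Comput. Sci. 168 (1996) 215--240.

\bibitem{BK08} C.~Baier, J.-P. Katoen, Principles of Model Checking, MIT Press, 2008.

\bibitem{OW14} J.~Ouaknine, J.~Worrell, Positivity problems for low-order linear recurrence sequences, in: SODA, 2014.

\end{thebibliography}

\end{document}
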